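\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Oo}{\mathcal O}
\newcommand{\M}{\mathfrak M}
\newcommand{\kk}{\mathbf k}
\newcommand{\h}{\mathfrak h}
\newcommand{\uu}{\mathfrak u}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Ran}{\mathbb R_{\mathrm{an}}^{\mathbb R}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
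\def\dnf{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title[Imaginaries and canonical bases]{Imaginaries and canonical bases in real closed valued fields with analytic structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which expansions of a real closed valued field by restricted analytic functions and power functions eliminate imaginaries in the geometric sorts. This happens exactly when the underlying o-minimal theory has weak canonical bases. In particular the geometric sorts suffice for real power functions, for the restricted sine, and for a generic restricted analytic function.
\end{abstract}
\maketitle

\section{Introduction}

The geometric sorts code all imaginaries of pure valued fields which are algebraically closed \cite{HHM1}, real closed \cite{Me} or $p$-adically closed \cite{HMR}. There are now similar classifications for large classes of henselian fields \cite{HR,RV}. For fields with analytic functions the known result goes the other way. Haskell, Hrushovski and Macpherson \cite{HHM2} showed, in each of the three classical settings, that restricted exponentiation produces an imaginary with no geometric code. This leaves open what the obstruction is, and whether any transcendental analytic function can be added without creating new imaginaries. We settle both points in the real closed setting. The geometric sorts suffice if and only if the o-minimal reduct, in which there is no valuation, has weak canonical bases; and for most analytic functions it does.

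Let $T$ be the theory of a polynomially bounded o-minimal expansion $\mathcal R$ of the real field. Its \emph{field of exponents} $\Lambda$ consists of the $\lambda\in\R$ for which $x^\lambda$ is definable on $(0,\infty)$. Following \cite{DL}, let $T_\con$ be the complete theory of models $K$ of $T$ with a proper convex valuation ring $\Oo$. We write $\M$, $k$, $\Gamma$ for the maximal ideal, residue field and value group. The \emph{geometric sorts} are $K$, $k$, $\Gamma$, the sets $S_n$ of $\Oo$-lattices in $K^n$, and the sets $T_n=\bigsqcup_{L\in S_n}L/\M L$.

Definable closure in $T$ is a pregeometry, with a dimension $\dim$ and an independence relation $\dnf$. The theory $T$ \emph{has weak canonical bases} if for every finite tuple $a$ and definably closed set $D$ there is a smallest definably closed $B\subseteq D$ with $a\dnf_BD$. Equivalently, for definably closed $B,C\subseteq D$,
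$$\textstyle a\dnf_BD\ \text{ and }\ a\dnf_CD\quad\Longrightarrow\quad a\dnf_{B\cap C}D.$$
The notion is studied by Adler in \cite[Chapter 3]{Ad}, where an o-minimal theory without it is also described. Real closed fields have weak canonical bases, because varieties have fields of definition.

Let $\Ran$ be the real field with all restricted analytic functions and all real power functions \cite{Mi}. Our main result is the following.

\begin{theorem}\label{main}
Suppose that $\mathcal R$ is a reduct of $\Ran$. Then the following are equivalent.

(i) $T_\con$ eliminates imaginaries in the geometric sorts.

(ii) For each $a\in\Oo^n$ and each $Y\subseteq K^n$ definable with parameters in $T$, the set $Y\cap(a+\M^n)$ is coded in the geometric sorts.

(iii) $T$ has weak canonical bases.

\noindent The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold for every polynomially bounded $\mathcal R$.
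\end{theorem}

Condition (iii) can be checked by the methods of functional transcendence. Let $\mathbb B_n$ be the Banach space of real power series $\sum c_\beta x^\beta$ in $n$ variables with $\sum|c_\beta|2^{|\beta|}<\infty$.

\begin{theorem}\label{yes}
The theory $T_\con$ eliminates imaginaries in the geometric sorts when $\mathcal R$ is the expansion of the real field by any one of the following:

(a) the functions $x^\lambda$, $\lambda\in\Lambda$, where $\Lambda$ is any subfield of $\R$;

(b) the functions in (a) together with $\sin|_{[-1,1]}$;

(c) the function $f|_{[-1,1]^n}$, for any $f$ outside a certain meagre subset of $\mathbb B_n$.
\end{theorem}

We know of no earlier example of a valued field with a transcendental analytic function for which the geometric sorts suffice. In the other direction we obtain the next result, whose first case is \cite[Theorem 1.2]{HHM2}.

\begin{theorem}\label{no}
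Let $\mathcal R$ be polynomially bounded. Suppose that on some interval it defines $\exp$, or $x^\mu$ for some $\mu\notin\Lambda$. Then $T_\con$ does not eliminate imaginaries in the geometric sorts.
\end{theorem}

So adding $x^{\sqrt2}|_{[1,2]}$ to a real closed valued field destroys elimination of imaginaries, and adding the rest of the function restores it. The contrast between sine and exponential has a simple source. The curves $dx=dy/y$ are the level sets of $x-\log y$, which is not definable near infinity. The corresponding curves on the cylinder are level sets of $x-\arg y$, and this is piecewise definable since the circle is compact.

The main work is the implication (iii)$\Rightarrow$(i). We attach to an imaginary an indiscernible sequence along which all values are constant. The central step, Theorem~\ref{key}, compares the model generated by two parts of this sequence with the \emph{field} they generate, and shows that the residue field of the second generates that of the first. The field is governed by lattices, and it follows that these lattices determine the imaginary. Theorem~\ref{key} is proved one archimedean class at a time, with weak canonical bases used in the residue field of every coarsening of the valuation. The use of definable types and their lattices, and the decomposition of a definable type along $\Gamma$, come from Hrushovski's proof for ACVF \cite{H}; see also \cite{J}. The sets in (ii) are modelled on \cite[Section 5]{HHM2}.

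Section 2 proves (ii)$\Rightarrow$(iii) and Theorem~\ref{no}. Section 3 contains the only use of analyticity in the proof of Theorem~\ref{main}. That proof occupies Sections 4 and 5, and Theorem~\ref{yes} is proved in Section 6. We do not treat the other two settings of \cite{HHM2}.

\begin{question}\rm
Does (iii) imply (i) for all polynomially bounded $\mathcal R$? Is there a similar criterion for reducts of the analytic structures on $\Q_p$ and $\mathbb C_p$?
\end{question}

\noindent\emph{Conventions and Notation.}
We write $\gen A$ for definable closure in $T$, and $M\gen a$ for $\gen{M\cup a}$. A \emph{submodel} is a set $M=\gen M$, that is, an elementary substructure for $T$; it may be trivially valued. The word \emph{closed} refers to the topology. For subfields $P,Q$ we write $PQ$ for the field compositum. Dimension and independence refer to $T$ unless qualified as algebraic or linear. The symbols $\dcl$ and $\acl$ refer to $T_\con^{\rm eq}$, and $\Uu$ is a monster model of $T_\con$ with field $K$. All valuations are convex, and $\rv$ is the map $K\to RV=K^*/(1+\M)\cup\{0\}$. For a tuple $x$ of positive elements and a tuple $\lambda$ from $\Lambda$ we put $x^\lambda=\prod x_i^{\lambda_i}$.

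\section{Differentials and canonical bases -- proof of Theorem~\ref{no}.}

In this section $\mathcal R$ is any polynomially bounded o-minimal expansion of the real field. Every convex subring of a model of $T$ is then $T$-convex \cite{DL}. We use the following results.

\begin{fact}\label{facts}
Let $N\models T$ carry a valuation, and let $M$ be a submodel.

(i) \cite{DL} $T_\con$ is weakly o-minimal. A $T$-elementary bijection between submodels of models of $T_\con$ is $T_\con$-elementary if it respects the valuation rings. Non-trivially valued submodels of $\Uu$ are elementary substructures.

(ii) \cite{DL,D} $\Gamma(N)$ is an ordered $\Lambda$-vector space. The field $\res N$ is a model of $T$ with submodel $\res M$, and $\res$ is elementary on $M$ if $M$ is trivially valued. If $\phi$ is $\emptyset$-definable in $T$ and continuous near $\res a$, then $v(\phi(a))\geq0$ and $\res\phi(a)=\phi(\res a)$.

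(iii) \cite[Section 5]{D} $\dim(\res N/\res M)+\dim_\Lambda\Gamma(N)/\Gamma(M)\leq\dim(N/M)$.

(iv) \cite{D} If $M\prec\Uu$, the $M$-definable subsets of $k^n$ are definable in $T$ over $\res M$. Those of $\Gamma^n$ are definable over $\Gamma(M)$ in the ordered $\Lambda$-vector space $\Gamma$.

(v) \cite[Theorem 6.3.4]{CHR} If $M\prec\Uu$ and $Z\subseteq K$ is definable over $M\cup RV$, then some finite non-empty $C\subset M$ \emph{prepares} $Z$: whether $x\in Z$ depends only on $(\rv(x-c))_{c\in C}$.

(vi) \cite[Lemma 2.4 and Section 3]{HHM2} If $A\subset K$ and $s$ is a tuple from the geometric sorts other than $K$, then $K\cap\acl(A,s)=\gen A$.
\end{fact}

\begin{lemma}\label{ext}
Let $M$ be a submodel of a valued model of $T$.

(i) If $\res u$ is an independent tuple over $\res M$, then $\res(M\gen u)=(\res M)\gen{\res u}$ and $\Gamma(M\gen u)=\Gamma(M)$. The type of $u$ over $M$ is determined by that of $\res u$ over $\res M$.

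(ii) If $t$ is a positive tuple whose values are $\Lambda$-independent over $\Gamma(M)$, then $\res(M\gen t)=\res M$ and $\Gamma(M\gen t)=\Gamma(M)\oplus\bigoplus\Lambda v(t_i)$. The type of $t$ over $M$ is determined by the ordering of this group.

(iii) If $M$ is non-trivially valued and $M(x)$ is an immediate extension of $M$, then so is $M\gen x$.
\end{lemma}

\begin{proof}
For (i) and (ii), adjoin one element at a time and use Fact~\ref{facts}(iii). The data determine the cut of the new element. They also determine the new valuation ring, which is the largest convex ring lying over the old one in (i), and the smallest in (ii). For (iii), let $\phi$ be $M$-definable and let $C$ prepare $\{y:\rv\phi(y)=\rv\phi(x)\}$. We may assume $x\notin M$. Some $y\in M$ is closer to $x$ in valuation than any point of $C$, and then $\rv\phi(x)=\rv\phi(y)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii).}
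The first implication is trivial. Assume (ii). Let $B,C\subseteq D$ be submodels with $\dim(a/B)=\dim(a/C)=\dim(a/D)=d$, and embed $D\gen a$ in $\Uu$ as a trivially valued submodel. Take $d$-dimensional cells $Y,Y'$ containing $a$, defined over $B,C$ respectively. The frontier of $Y\triangle Y'$ has dimension less than $d$, so $Y$ and $Y'$ agree on a $D\gen a$-definable box around $a$. Hence
$$X:=Y\cap(a+\M^n)=Y'\cap(a+\M^n).$$
Let $(c,s)$ code $X$, with $c$ from $K$ and $s$ from the other sorts. As $X$ is defined over $B\cup\res a$ and over $C\cup\res a$, Fact~\ref{facts}(vi) puts $c$ in $B\cap C$. Some projection to $d$ coordinates is injective on $X$. If $a'$ is the image of $a$, then $a\in\dcl(c,s,a')$, so $a\in\gen{c,a'}$. Thus $\dim(a/B\cap C)\leq d$. \hfill$\Box$

\medskip

To exploit weak canonical bases we use differentials. For $\kk\models T$, let $\Omega$ be the $\kk$-vector space with generators $dx$, $x\in\kk$, and relations $d\phi(x)=\sum_i\frac{\partial\phi}{\partial x_i}(x)\,dx_i$, for $\phi$ $\emptyset$-definable and $C^1$ near the tuple $x$. Its dual is the space of \emph{$T$-derivations} of $\kk$ in the sense of \cite{FK}. Since definable functions are generically $C^1$, the differentials of a basis of the pregeometry form a basis of $\Omega$. In particular, enlarging $\kk$ does not affect linear relations among differentials, and the space of relations among $da_1,\dots,da_n$ is defined over $\gen a$.

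Write $\Omega(P)$ for the $\kk$-span of $dP$. If $P$ is a submodel, the $P$-span of $dP$ is a $P$-structure on $\Omega(P)$, so we may speak of subspaces \emph{defined over $P$}. For submodels $E\subseteq P\cap Q$, we have $P\dnf_EQ$ if and only if $\Omega(P)\cap\Omega(Q)=\Omega(E)$.

\begin{lemma}\label{alg}
Let $P,Q$ be submodels of $\kk$, and $E=P\cap Q$.

(i) If $P\dnf_EQ$, then $P$ and $Q$ are linearly disjoint over $E$.

(ii) Let $G$ be an algebraic group of affine transformations of an affine space, defined over $\Q$. Let $Z,Z'$ be subvarieties in the same $G(\kk)$-orbit, defined over $P,Q$ respectively. Then $gZ=g'Z'$ is defined over $E$, for some $g\in G(P)$ and $g'\in G(Q)$.
\end{lemma}

\begin{proof}
(i) Take a shortest relation $\sum p_jq_j=0$ with $p_1=1$, $p_j\in P$, and the $q_j\in Q$ linearly independent over $E$. The partial derivatives with respect to a basis of $P$ over $E$ preserve $P$ and extend to $T$-derivations vanishing on $Q$. By minimality they kill each $p_j$. So $p_j\in E$, a contradiction.

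(ii) The members of the orbit are cut out by equations of bounded degree, so they form a semialgebraic subset of a Grassmannian. It is defined over $P$ and over $Q$, hence over $E$. Now use that $E,P,Q$ are real closed.
\end{proof}

\begin{lemma}\label{FI}
Suppose $T$ has weak canonical bases. If $P,Q$ are submodels and $\Omega(P)\cap\Omega(Q)$ is defined over $P$, then $P\dnf_{P\cap Q}Q$.
\end{lemma}

\begin{proof}
Let $Q'$ be a conjugate of $Q$ over $P$ with $Q'\dnf_PQ$. By hypothesis $\Omega(P)\cap\Omega(Q)=\Omega(P)\cap\Omega(Q')$; call this $V$. Suppose $\eta\in\Omega(Q)$, $\eta'\in\Omega(Q')$ and $\eta+\eta'\in\Omega(P)$. Then $\eta$ and $\eta'$ lie in $\Omega(PQ)\cap\Omega(PQ')=\Omega(P)$, hence in $V$. So $\Omega(P)\cap\Omega(QQ')=V$, and $P$ is independent from $QQ'$ over each of $Q$ and $Q'$. It is therefore independent from $Q$ over $Q\cap Q'$, which is contained in $P\cap Q$.
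\end{proof}

The next proposition says that a relation between additive and multiplicative differentials, with suitably rational coefficients, must have an elementary cause.

\begin{proposition}\label{abelian}
Suppose $T$ has weak canonical bases. Let $P,Q$ be submodels of $\kk$, $E=P\cap Q$, $z\in\kk^m$ and $\chi\in(\kk^{>0})^r$. Assume that
$$W=\{(c,\lambda,\omega)\in\kk^m\oplus\kk^r\oplus\Omega(P):\ c\cdot dz+\lambda\cdot d\chi/\chi-\omega\in\Omega(Q)\}$$
is defined over $P$, and that the same holds with $P$ and $Q$ interchanged. If the tuple $(z,\chi)$ is dependent over $PQ$, then either $\chi^\lambda\in P^{>0}\cdot Q^{>0}$ for some non-zero $\lambda\in\Lambda^r$, or $c\cdot z\in P+Q$ for some non-zero $c\in E^m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{FI}, $P\dnf_EQ$. Adjoin to $\kk$ elements $y_1,\dots,y_m,t_1,\dots,t_r$, each greater than the model generated by $\kk$ and its predecessors. Put
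$$\tilde P=P\gen{y,t},\qquad\tilde Q=Q\gen{y+z,t\chi},\qquad\tilde E=\tilde P\cap\tilde Q,$$
with sums and products taken coordinatewise. After extending scalars,
$$\Omega(\tilde P)\cap\Omega(\tilde Q)=\{c\cdot dy+\lambda\cdot dt/t+\omega:(c,\lambda,\omega)\in W\}.$$
This is defined over $\tilde P$, so equals $\Omega(\tilde E)$ by Lemma~\ref{FI}. As $(z,\chi)$ is dependent, some element of $W$ has $(c,\lambda)\neq0$. Hence $\tilde E\not\subseteq\kk$.

Apply Lemma~\ref{ext}(ii) to the convex hull of $\kk$. A positive element of $\tilde E$ is asymptotic to some $py^\kappa t^\lambda$ with $p\in P$, and to some $q(y+z)^{\kappa'}(t\chi)^{\lambda'}$ with $q\in Q$. Comparing the two gives $\kappa=\kappa'$, $\lambda=\lambda'$ and $p=q\chi^\lambda$. If $\lambda\neq0$ for some element, we are done.

Otherwise $\tilde E$ lies in the convex hull of $\kk\gen y$. By Lemma~\ref{ext}(ii) again, the residue map of that ring embeds $\tilde E$ over $E$ in $P\gen y\cap Q\gen{y+z}$. This last field meets $\kk$ in $E$, so it has an element outside $\kk$. The differential of that element shows that $\{c:c\cdot dz\in\Omega(PQ)\}$ is non-zero. This space is defined over $P$ and over $Q$, so contains a non-zero $c\in E^m$. The element $c\cdot z$ satisfies the hypotheses of the proposition. We may therefore assume that $m=1$ and $r=0$, and must show that $z\in P+Q$.

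Take $\psi\in\tilde E\setminus\kk$. If $\psi$ is bounded over $\kk$, its standard part lies in $P\cap Q$. So after a fractional linear transformation over $E$ we have $\psi>\kk$. By exchange, $y=\xi_P(\psi)$ and $y+z=\xi_Q(\psi)$ for functions definable over $P$ and $Q$ respectively. Then $\xi_Q-\xi_P=z$ near $+\infty$, so
$$\xi_P'(\psi)=\xi_Q'(\psi)\in P\gen\psi\cap Q\gen\psi=E\gen\psi.$$
Thus near $+\infty$ the common derivative is $E$-definable. It has a definable primitive there, hence an $E$-definable one $\xi$. The functions $\xi_P-\xi$ and $\xi_Q-\xi$ are eventually constant, with values in $P$ and $Q$. So $z\in P+Q$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{no}.}
Take $P=Q=\R$, and let $x\notin\R$ be infinitesimally close to an interior point of the interval. Take $(z,\chi)=(x,\exp x)$ in the first case, and $m=0$, $\chi=(x,x^\mu)$ in the second. The tuple is dependent over $\R$ and $W$ is defined over $\R$, but the conclusion of Proposition~\ref{abelian} is false. So $T$ does not have weak canonical bases, and we apply (i)$\Rightarrow$(iii). \hfill$\Box$

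\section{Closed subfields in rank one.}

From now on $\mathcal R$ is a reduct of $\Ran$. Put $T^*=\Th(\Ran)$. By \cite{Mi}, $T^*$ has quantifier elimination and a universal axiomatisation in the language with symbols for the restricted analytic functions and the power functions.

Given $k^*\models T^*$, adjoin $t>0$ infinitesimal over $k^*$, and value the resulting model $N_0$ of $T^*$ by the convex hull of $k^*$. Let $N_1$ be a sufficiently saturated model of $T^*_\con$ extending $N_0$, and let $\Oo_1$ be the convex hull of $N_0$ in $N_1$. Let $N^*\models T^*$ be the residue field of $\Oo_1$, with the induced valuation, normalised by $v(t)=1$. Then $N_0\prec N^*$, the sequence $t^n$ tends to $0$ in $N^*$, and $N^*$ is complete by saturation. Every submodel of $N_1$ for $T$ which is contained in $\Oo_1$ embeds in $N^*$ as a valued model of $T$.

\begin{lemma}\label{ambient}
Let $R$ be a subring of $N^*$ containing $k^*$ and all $t^\rho$, $\rho\in\R$. Suppose each non-zero element of $R$ has the form $\kappa t^\rho(1+\epsilon)$ with $\kappa\in k^*$ and $v(\epsilon)>0$. Then the closure $\bar R$ is an elementary substructure of $N^*$ for $T^*$.
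\end{lemma}

\begin{proof}
Non-zero elements of $\bar R$ have the same form. Here $\epsilon\in\bar R$ is zero or has positive real value, so $\epsilon^n\to0$. By Taylor's formula at points of $k^*$ and the binomial series, $\bar R$ is closed under restricted analytic functions and power functions. Now apply \cite{Mi}.
\end{proof}

\begin{proposition}\label{density}
Let $N\models T$ have a valuation with non-trivial archimedean value group. Let $k'$ be a trivially valued submodel, and let $\mathcal M$ be a $\Lambda$-subspace of $N^{>0}$ which $v$ maps bijectively onto $\Gamma(N)$. If $H$ is a closed subfield of $N$ containing $k'\cup\mathcal M$, and $\res H=\res k'$, then $H$ is a submodel.
\end{proposition}

\begin{proof}
Call a field $P$ \emph{good} if $k'(\mathcal M)\subseteq P\subseteq H$ and $\res\gen P=\res k'$.

\emph{Claim.} A good field $P$ is dense in $\gen P$.

\emph{Proof of Claim.} Identify $\Gamma(N)$ with a $\Lambda$-subspace of $\R$, and embed $k'$ elementarily in the reduct of some $k^*\models T^*$. By Lemma~\ref{ext}(ii), the map $\mathfrak m\mapsto t^{v(\mathfrak m)}$ on $\mathcal M$ extends to an embedding of valued models $k'\gen{\mathcal M}\to N_0$ over $k'$. By Fact~\ref{facts}(i) this extends to an embedding of $\gen P$ in $N_1$, whose image lies in $\Oo_1$. So we may regard $\gen P$ as a submodel of $N^*$.

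Choose a basis $(\kappa_i)$ of $k^*$ over $k'$ with $\kappa_0=1$, and representatives $(\rho_j)$ of $\R/\Gamma(N)$ with $\rho_0=0$. Since $\gen P$ has residue field $k'$ and value group $\Gamma(N)$,
\begin{equation}\label{orth}
v\Big(\sum y_{ij}\kappa_it^{\rho_j}\Big)=\min\big(v(y_{ij})+\rho_j\big)\qquad(y_{ij}\in\gen P).
\end{equation}
The $P$-span $R$ of the $\kappa_it^{\rho_j}$ is a ring as in Lemma~\ref{ambient}, so $\gen P\subseteq\bar R$. If $y\in\gen P$ is approximated by $\sum p_{ij}\kappa_it^{\rho_j}\in R$, then by \eqref{orth} it is approximated at least as well by $p_{00}$. This proves the claim.

The field $k'(\mathcal M)$ is good by Lemma~\ref{ext}(ii), so there is a maximal good field $P$. By the claim $\gen P\subseteq H$, so $P=\gen P$. For $x\in H$ the extension $P(x)/P$ is immediate, so $P(x)$ is good by Lemma~\ref{ext}(iii). Hence $P=H$.
\end{proof}

\section{The residue field of a compositum.}

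In this section and the next we assume that $T$ has weak canonical bases.

Let $(a_i)_{i\in\Q}$ be an indiscernible sequence of finite tuples from $K$, and put $A_S=\gen{a_i:i\in S}$ for $S\subseteq\Q$. An order-preserving bijection $\tau:S\to S'$ induces an isomorphism $\tau:A_S\to A_{S'}$. We call $\tau\alpha$ the \emph{copy} of $\alpha$ on $S'$. The sequence is \emph{level} if every element has the same value as its copies, and $\Gamma(A_\Q)$ has finite dimension over $\Lambda$. A \emph{ray} is a subset of $\Q$ of order type $\omega$ or its reverse.

\begin{theorem}\label{key}
Let $(a_i)$ be level, and let $I,J$ be rays, one of which lies entirely before the other. Then $\res\gen{A_IA_J}=\gen{\res(A_IA_J)}$.
\end{theorem}

Fix such data and put $F=A_IA_J$. We first describe the residue field of $F$ for an arbitrary coarsening $w$ of $v$ on $A_\Q$, allowing $w=v$ and $w$ trivial. Until the proof of the theorem, residues and lattices refer to $w$. Put $k_S=\res A_S$, $\kk=k_\Q$ and $k_0=k_I\cap k_J$. Copying preserves $w$, so it also acts on residues. All hypotheses are symmetric in $I$ and $J$.

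A lattice $L\subset A_\Q^m$ is \emph{constant} if it has a basis all of whose copies are bases of $L$. Every basis of $L$ then has this property, as one sees by copying two bases together. By column operations, $L$ has upper triangular bases $b_I$ over $A_I$ and $b_J$ over $A_J$. Writing $B$ for the group of invertible upper triangular matrices, we call
$$g=\res(b_I^{-1}b_J)\in B(\kk)$$
a \emph{transition matrix}. The transition matrices of $L$ form the double coset $B(k_I)gB(k_J)$. A block diagonal sum of transition matrices is a transition matrix.

\begin{lemma}\label{lattice}
Let $S\subset J$ be finite, and let the entries of $\alpha\in A_S^m$ be linearly independent over $A_I$.

(i) There is a constant lattice $L$ such that the copies of $\alpha$ on any $S_1<\dots<S_m$ form a basis of $L$.

(ii) Let $b$ be a basis of $L$ over $A_I$. If a quotient of two $A_I$-linear combinations of the entries of $\alpha$ has value $0$, its residue lies in $k_I(\res(b^{-1}\alpha))$.

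\noindent Consequently $\res F$ is the directed union of the fields $k_Ik_J(g)$, for $g$ a transition matrix.
\end{lemma}

\begin{proof}
(i) Let $r$ be greatest such that copies on $S_1<\dots<S_r$ are linearly independent vectors. Among the copies on $r+1$ successive sets, any $r$ have the same span. Any two $r$-tuples of successive sets can be moved to a common one far to the right by changing one set at a time. So the span does not depend on the sets. It is therefore defined over $A_I$ and contains $\alpha$, whence $r=m$. The determinant of $m$ successive copies has constant value. By Cramer's rule, any $m$ of $m+1$ successive copies span the same lattice, and we conclude in the same way.

(ii) A $k_I$-linear form vanishing on $\res(b^{-1}\alpha)$ vanishes on $\res(b^{-1}\alpha')$ for every copy $\alpha'$ inside $J$. These vectors span $\kk^m$ by (i), so the form is zero. Thus the value of an $A_I$-linear combination of the entries of $b^{-1}\alpha$ is the least value of a coefficient. This gives (ii).

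Every element of $F$ is a quotient as in (ii) for some $\alpha$, and $\res(b_I^{-1}\alpha)=g\cdot\res(b_J^{-1}\alpha)$. This gives the last assertion.
\end{proof}

Each finite $S_1\subset J$ begins an infinite sequence $S_1,S_2,\dots$ of subsets of $J$ of the same size, with $S_1<S_2<\cdots$ or $S_1>S_2>\cdots$. Let $g=\res(b_I^{-1}b_J)$ and let $x$ be a finite tuple from $k_J$. Choose $S_1$ so that $b_J$ is over $A_{S_1}$ and $x$ is from $k_{S_1}$. Let $b_s,x_s$ be their copies on $S_s$, and put $g_s=\res(b_I^{-1}b_s)$. We call the pairs $(x_s,g_s)$ the \emph{shifts} of $(x,g)$. Note that $g^{-1}g_s\in B(k_J)$.

\begin{lemma}\label{shifts}
The shifts of $(x,g)$ have the same type over $k_I$, and are independent over $k_I$.
\end{lemma}

\begin{proof}
The first assertion follows from indiscernibility. For the second, take finitely many shifts and renumber them so that $S_1,\dots,S_s$ move away from $I$. Let $S_0\subset I$ be any finite set with $b_I$ over $A_{S_0}$. There is an order-preserving map $\tau$ which fixes $S_s$ and sends $S_0\cup\dots\cup S_{s-1}$ into $I$. It sends $k_{S_0}$ and the earlier shifts into $k_I$. It sends $(x_s,g_s)$ to $(x_s,\mu g_s)$ for some $\mu\in B(k_I)$. So the dimension of $(x_s,g_s)$ over $k_{S_0}$ and the earlier shifts is at least its dimension over $k_I$.
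\end{proof}

Let $\mathfrak b$ be the Lie algebra of $B$ over $\kk$.

\begin{lemma}\label{rational}
For a transition matrix $g$, the space
$$\{(\ell,\omega)\in\mathfrak b^*\oplus\Omega(k_I):\ \ell(dg\,g^{-1})-\omega\in\Omega(k_J)\}$$
is defined over $k_I$. The same holds with $I,J$ interchanged and $g^{-1}dg$ in place of $dg\,g^{-1}$. In particular $k_I\dnf_{k_0}k_J$.
\end{lemma}

\begin{proof}
It suffices to treat the finite-dimensional subspace $W$ on which $\omega\in\Omega(y)$, for a finite tuple $y$ from $k_I$. It is unchanged if $g$ is replaced by a member of $gB(k_J)$. For a finite tuple $x$ from $k_J$, define $W(x,g)\subseteq W$ by putting $\Omega(x)$ in place of $\Omega(k_J)$. Choose $x$ with $W(x,g)=W$. By Lemma~\ref{shifts}, the subspace $W(x_2,g_2)$ of $W$ has the same dimension, so it too equals $W$. Hence $W$ is defined over $k_I\gen{x,g}\cap k_I\gen{x_2,g_2}=k_I$.

The second assertion follows by symmetry. For the last, put $\ell=0$ and use Lemma~\ref{FI}.
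\end{proof}

The next lemma is a concrete version of the binding group construction.

\begin{lemma}\label{group}
Every constant lattice has a transition matrix which is an algebraically generic point, over $k_Ik_J$, of a connected algebraic subgroup $H\leq B$ defined over $k_0$.
\end{lemma}

\begin{proof}
Let $g$ be a transition matrix. For a finite tuple $x$ from $k_J$, let $Z_x$ be the Zariski locus of $(x,g)$ over $k_I$. It is geometrically irreducible, as $k_I$ is algebraically closed in $\kk$. Let $B$ act by left multiplication on the matrix coordinate. The stabiliser of $Z_x$ decreases as $x$ grows. Choose $x$ so that it is least, call it $H_1$, and put $Z=Z_x$. For each $x'\supseteq x$ the fibre of $Z_{x'}$ over $x'$ contains $H_1g$. Hence $g$ has transcendence degree at least $\dim H_1$ over $k_Ik_J$.

By Lemmas~\ref{shifts} and~\ref{alg}(i), the shifts $(x_s,g_s)$ are algebraically independent generic points of $Z$, so they are Zariski dense in it. Thus $g^{-1}Z$ is the Zariski closure of the points $(x_s,g^{-1}g_s)$, and is defined over $k_J$. By Lemma~\ref{alg}(ii) there are $\mu\in B(k_I)$ and $\beta\in B(k_J)$ such that $\mu Z=\beta^{-1}g^{-1}Z$ is defined over $k_0$. Its stabiliser $H_0=\mu H_1\mu^{-1}$ is defined over $k_0$ and contains $\mu g\beta$. After multiplying $\mu$ by an element of $H_0(k_0)$, we may assume that $\mu g\beta$ lies in the identity component $H$. It is generic there by the bound on transcendence degree.
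\end{proof}

Let $\mathcal X$ be the set of residues of quotients $\beta/\mu$, with $\beta\in A_J^{>0}$, $\mu\in A_I^{>0}$ and $w(\beta)=w(\mu)$. Its elements are the positive $1\times1$ transition matrices. It is a $\Lambda$-subspace of $\kk^{>0}$, and $\mathcal X/(k_I^{>0}\cdot k_J^{>0})$ is a quotient of the value group. Let the finite tuple $\chi$ from $\mathcal X$ represent a basis of this quotient.

\begin{proposition}\label{structure}
Let $u$ be a tuple from $\res F$ which is algebraically independent over $k_Ik_J(\mathcal X)$. Then $(\chi,u)$ is independent over $k_Ik_J$.
\end{proposition}

\begin{proof}
The diagonal matrix with entries $\chi$ is a transition matrix. So $\chi$ is independent over $k_Ik_J$, by Lemma~\ref{rational} and Proposition~\ref{abelian}.

We may assume $u$ is finite. Choose $g$ and $H$ as in Lemma~\ref{group}, with $\chi$ and $u$ in $k_Ik_J(g)$. Let $\h$ be the Lie algebra of $H$ over $\kk$, let $\uu$ be its ideal of strictly triangular matrices, and put
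$$\h'=\{\partial g\,g^{-1}:\ \partial\text{ is a $T$-derivation of $\kk$ vanishing on }k_Ik_J\}\subseteq\h.$$

\emph{Claim 1.} $\h'$ is invariant under $\Ad(H)$, and so is an ideal of $\h$.

\emph{Proof of Claim.} The annihilator of $\h'$ consists of the $\ell$ with $\ell(dg\,g^{-1})\in\Omega(k_Ik_J)$. By Lemma~\ref{rational}, $\h'$ is defined over $k_I$, and likewise $\h''=\Ad(g^{-1})\h'$ is defined over $k_J$. The condition $\Ad(h^{-1})\h'=\h''$ on $h$ is Zariski closed over $k_Ik_J$. It holds for $g$, hence on all of $H$. Taking $h=1$ gives $\h''=\h'$.

\emph{Claim 2.} $\uu\subseteq\h'+[\h,\h]$, and no non-trivial character of $H$ has differential vanishing on $\h'$.

\emph{Proof of Claim.} As $H$ is connected and triangular, there is an isomorphism $(z,\eta):H/[H,H]\to G_a^m\times G_m^r$ over $k_0$. Modulo $\Omega(k_0)$, its differential sends both $dg\,g^{-1}$ and $g^{-1}dg$ to $(dz(g),d\eta(g)/\eta(g))$. Let $\chi'$ be a maximal subtuple of $(|\eta_j(g)|)_j$ which is $\Lambda$-independent modulo $k_I^{>0}\cdot k_J^{>0}$. By Lemma~\ref{rational}, Proposition~\ref{abelian} applies to $(z(g),\chi')$. Since $g$ is generic, $z(g)$ is algebraically independent over $k_Ik_J$. So neither conclusion of that proposition holds, and $(z(g),\chi')$ is independent over $k_Ik_J$.

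Hence there are $T$-derivations over $k_Ik_J$ which take arbitrary values on $z(g)$ and vanish on $\chi'$, and so on $\eta(g)$. This gives the inclusion. If $\theta$ is a non-trivial character then $\theta(g)\notin k_Ik_J$. So, up to a factor from $k_Ik_J$, $\theta(g)$ is $(\chi')^\lambda$ with $\lambda\neq0$, and some $T$-derivation over $k_Ik_J$ does not kill it.

\emph{Claim 3.} $\uu\subseteq\h'$.

\emph{Proof of Claim.} Suppose not. The action of $H$ on $\uu$ is triangularisable over $\kk$, so $\uu\cap\h'$ lies in an invariant hyperplane $\mathfrak v$ of $\uu$. The group $H$ acts on $\uu/\mathfrak v$ by a character. Its differential vanishes on $\h'$, since $[\h',\uu]\subseteq\uu\cap\h'$. By Claim 2 the character is trivial, so $[\h,\uu]\subseteq\mathfrak v$. As $\uu$ has an abelian complement in $\h$, this gives $[\h,\h]\subseteq\mathfrak v$. Then Claim 2 gives $\uu=(\uu\cap\h')+[\h,\h]\subseteq\mathfrak v$, a contradiction.

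Now let $D$ be a field derivation of $\kk$ which vanishes on $k_Ik_J(\mathcal X)$ and has prescribed values on $u$. The diagonal entries of $g$ lie in $\pm\mathcal X$, so $Dg\,g^{-1}\in\uu$. By Claim 3, some $T$-derivation agrees with $D$ on $k_Ik_J(g)$. Hence $u$ is independent over $k_Ik_J(\chi)$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{key}.}
The valuation $v$ on $A_\Q$ has finitely many coarsenings $w$. We show that $\res_w\gen F=\gen{\res_wF}$ for each, starting with the trivial one, where it is clear. Suppose it holds for $w'$, and let $w$ be the next finer one. Put $N=\res_{w'}\gen F$, and let $F',A_I',A_J'$ be the $w'$-residue fields of $F,A_I,A_J$. So $N=\gen{F'}$. The valuation $w$ induces one on $N$ with archimedean value group. This is also the value group of $A_I'$, so there is $\mathcal M\subset A'_I$ as in Proposition~\ref{density}. We use the preceding notation for $w$.

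Let $x_0$ be a basis of $k_0$ in the pregeometry, and let $x_I,x_J$ be bases of $k_I,k_J$ over $k_0$. Let $u$ be a transcendence basis of $\res F$ over $k_Ik_J(\mathcal X)$. By Lemma~\ref{rational} and Proposition~\ref{structure}, $(x_0,x_I,x_J,\chi,u)$ is a basis of $\gen{\res F}$. Lift $x_0,x_I$ to $A_I'$, lift $x_J$ to $A_J'$, and lift $u$ to $F'$. Lift each $\chi_j=\res_w(\beta/\mu)$ to $\res_{w'}(\beta/\mu)$, all of whose $\Lambda$-powers lie in $F'$. By Lemma~\ref{ext}(i) the lifts generate a trivially valued submodel $k'$ of $N$ with residue field $\gen{\res F}$. Let $s:\gen{\res F}\to k'$ be the inverse of the residue map.

\emph{Claim.} $s(k_J)$ lies in the closure of $F'$.

\emph{Proof of Claim.} An element of $k_J$ has the form $\phi(x_0,x_J)$, with $\phi$ a $\emptyset$-definable function of finitely many of these variables. Let $y$ be a lift of $x_0$ to $A_J'$, and $\epsilon=s(x_0)-y$. Then $\epsilon$ is a tuple of infinitesimals from $F'$. For each $n$, the function $\phi$ is $C^n$ near the independent tuple $(x_0,x_J)$. By Taylor's formula and Fact~\ref{facts}(ii),
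$$\phi(s(x_0),s(x_J))=\sum_{|\nu|<n}\frac{\partial^\nu\phi}{\partial x_0^\nu}(y,s(x_J))\,\frac{\epsilon^\nu}{\nu!}+O(|\epsilon|^n).$$
The coefficients lie in $A'_J\subseteq F'$, and the error tends to $0$ since the value group is archimedean. This proves the claim.

So the closure of $F'$ contains $s(k_Ik_J(\mathcal X,u))$. Let $F''$ be the real closure in $N$ of the closure of $F'$. Its residue field $\kappa$ is the real closure of $\res F$, and $s(\kappa)\subseteq F''$. A linear basis of $k'$ over $s(\kappa)$ has residues linearly independent over $\kappa$. It follows that $F''k'$ has residue field $\res k'$. By Proposition~\ref{density}, the closure of $F''k'$ is a submodel. It contains $F'$, so it is $N$. Therefore $\res N=\res k'=\gen{\res F}$. \hfill$\Box$

\section{Coding imaginaries -- proof of Theorem~\ref{main}.}

For a non-empty definable $Z\subseteq K$, let $p_Z$ be the global type consisting of the definable sets which contain a non-empty final segment of $Z$. It is complete by weak o-minimality, and definable over the code of $Z$.

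\begin{lemma}\label{edge}
Let $Z$ be defined over $M\prec\Uu$. Then one of the following holds for all $M'\succeq M$ and $x\models p_Z|M'$:

(a) $x\in M$;

(b) $\res(M'\gen x)\neq\res M'$;

(c) $v(x-c)\notin\Gamma(M')$, for a fixed $c\in M$ different from $x$.
\end{lemma}

\begin{proof}
Let $x\models p_Z|M$ with $x\notin M$. Let $C\subset M$ prepare $Z$, and put $\delta=\max_{c\in C}v(x-c)$. Suppose that $\rv(x-c)\in RV(M)$ for all $c\in M$. Then there are $y,z\in M$ with $z>0$ and $\delta<v(z)<v(x-y)$. So $y+z\in Z$ and $y+z>x$, which is impossible. Hence there is $c\in M$ such that either $v(x-c)\notin\Gamma(M)$, or $(x-c)/s$ has residue outside $\res M$ for some $s\in M$. These properties pass to $p_Z|M'$, which is an heir of $p_Z|M$.
\end{proof}

In case (c) we call $Z$ \emph{valuational}. The cases are exclusive by Fact~\ref{facts}(iii), and do not depend on $M$.

For a non-empty definable $X\subseteq K^n$, let $X(x_{<j})$ be the set of $x_j$ such that $(x_{<j},x_j)$ extends to a point of $X$. Let $p_X$ be the definable type in which each $x_j$ realises $p_{X(x_{<j})}$ over $\Uu\gen{x_{<j}}$. It is invariant over the code of $X$. One consequence is that $\acl=\dcl$. Indeed, if $X$ is the union of a finite orbit of classes of a $\emptyset$-definable equivalence relation, then $p_X$ selects one of the classes, so there is only one.

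\begin{lemma}\label{finite}
Let $Y$ be a definable subset of a set of dimension at most $D$ definable in $T$. Let $\rho:Y\to k^m$ be definable, and let $f$ be a definable map from $Y$ to an imaginary sort. Then there are only finitely many $e$ with $\dim\rho(f^{-1}(e))\geq D$.
\end{lemma}

\begin{proof}
Let everything be defined over a small $M\prec\Uu$. The set of such $e$ is definable, so it suffices to show that each lies in $\acl(M)$. Take a small model $M_1\succeq M$ with $e\in\dcl(M_1)$. Take $y\in f^{-1}(e)$ such that $D$ coordinates of $\rho(y)$ are independent over $\res M_1$, and lift these to a tuple $u$ from $M\gen y$. Counting dimensions gives $M\gen y=M\gen u$, so $e=\phi(u)$ for an $M$-definable $\phi$.

Let $W_{e'}$ be the set of $\xi\in k^D$ such that $\phi$ has constant value $e'$ on $\res^{-1}(\xi)$. By Lemma~\ref{ext}(i) over $M_1$, we have $\res u\in W_e$, so $W_e$ has interior. The non-empty $W_{e'}$ are the classes of a definable equivalence relation in the o-minimal structure $k$. So only finitely many have interior, and $e\in\acl(M)$.
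\end{proof}

As in \cite{Ad}, the \emph{kernel} of an indiscernible sequence consists of the imaginaries $h(a_{i_1},\dots,a_{i_r})$, with $h$ $\emptyset$-definable, which do not depend on $i_1<\dots<i_r$.

\begin{proposition}\label{kernel}
Let $(a_i)_{i\in\Q}$ be level, and let $I$ be the set of negative integers. Suppose that $\dim(a_0/A_I)=\dim(\res(A_I\gen{a_0})/\res A_I)$. Let $f$ be $\emptyset$-definable, with $f(a_i)=e$ for all $i$. Then $e\in\dcl(c,L)$, for a tuple $c$ from $K$ and a lattice $L$ which lie in the kernel.
\end{proposition}

\begin{proof}
Put $d=\dim(a_0/A_I)$, $k_I=\res A_I$, and $R_j=\res(A_I\gen{a_j})$ for $j\geq0$. Each $R_j$ has dimension $d$ over $k_I$.

By Theorem~\ref{key} and Lemma~\ref{lattice}, with $J=\{0,1,2,\dots\}$, we have $R_0\subseteq k_I\gen{x,g}$ for some finite tuple $x$ from $k_J$ and transition matrix $g$. By Lemma~\ref{shifts}, $R_0,R_q,R_{2q},\dots$ are independent over $k_I$ for large $q$. By indiscernibility so are $R_0,R_1,R_2,\dots$.

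Apply Theorem~\ref{key} to $J$ and to the ray $\{1,\frac12,\frac13,\dots\}$. With indiscernibility, this gives $l$ such that $R_j\subseteq\gen{\res(A_IA_S)}$ whenever $j\in S\subset J$ and $S$ has at least $l$ elements on one side of $j$. Take $S=\{0,\dots,2l\}$ and $D=d|S|$. Then $\res(A_IA_S)$ contains $D$ elements independent over $k_I$. By Lemma~\ref{lattice}, there are a lattice $L$ in the kernel and $\alpha\in L\cap A_S^m$ such that $\dim(\res(b^{-1}\alpha)/k_I)\geq D$, for $b$ a basis of $L$ over $A_I$. Write $\alpha=h(a_S)$ with $h$ $\emptyset$-definable and $a_S=(a_0,\dots,a_{2l})$.

We have $\dim(a_S/A_I)\leq D$. By Lemma~\ref{rational} for the trivial valuation, $\dim(a_S/c)\leq D$ for a finite tuple $c$ from $A_I\cap A_J$. This tuple lies in the kernel. Choose a set of dimension at most $D$, definable in $T$ over $c$, which contains $a_S$. Let $Y$ consist of its points $y$ with $h(y)\in L$, and put $\rho(y)=h(y)+\M L\in L/\M L$.

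The set $\rho(\{y\in Y:f(y_0)=e\})$ is definable over $A_I$, since $e=f(a_{-1})$. In the basis $b$ it contains a point of dimension at least $D$ over $k_I$. So it has dimension at least $D$, by Fact~\ref{facts}(iv). (If $A_I$ is trivially valued, first adjoin an element of non-zero value, which does not change $k_I$.) Since $Y$ and $\rho$ are defined over $(c,L)$, Lemma~\ref{finite} gives $e\in\acl(c,L)=\dcl(c,L)$.
\end{proof}

The kernel of our sequence will depend on auxiliary elements of $\Gamma$. The next lemma will allow us to remove them. For $\delta\in\Gamma^m$ put $L_\delta=\{x\in K^m:v(x_i)\geq\delta_i\text{ for all }i\}$. Every lattice has the form $gL_\delta$ with $g$ upper unitriangular, and $\delta$ is determined by the lattice.

\begin{lemma}\label{apartment}
Let $M\prec\Uu$, and let the lattice $L$ be definable over $M\cup\Gamma$. Then $L=gL_\delta$ with $g$ upper unitriangular over $M$.
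\end{lemma}

\begin{proof}
A closed ball definable over $M\cup\Gamma$ meets any set $C$ which prepares it. Otherwise the fibre of $x\mapsto(\rv(x-c))_{c\in C}$ through one of its points would be a strictly larger ball. So such a ball has a point in $M$.

By induction on $m$, after a unitriangular change of coordinates over $M$ we may assume $L\cap(K^{m-1}\times0)=L_{(\delta_1,\dots,\delta_{m-1})}\times0$. The set of $x\in K^{m-1}$ such that $s\cdot(x,1)\in L$ whenever $v(s)\geq\delta_m$ is a product of closed balls, so has a point $x$ over $M$. Take $(x,1)$ as the last column of $g$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}, (iii)$\Rightarrow$(i).}
Let $e\in\Uu^{\rm eq}$. Choose a $\emptyset$-definable $f$ on $K^n$ with $X=f^{-1}(e)$ non-empty, and $M\prec\Uu$ of finite dimension with $e\in\dcl(M)$. We work in a larger monster model $\Uu'$. Let $a\models p_X|\Uu$.

Call $j$ valuational if $X(a_{<j})$ is. For such $j$, Lemma~\ref{edge} gives an $M$-definable function $c_j$ with
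$$\gamma_j:=v(a_j-c_j(a_{<j}))\notin\Gamma(\Uu\gen{a_{<j}}).$$
Let $\epsilon_j$ be the sign of $a_j-c_j(a_{<j})$, and let $\gamma$ be the tuple of the $\gamma_j$. If $c_j'$ is another $\Uu$-definable function with this property, then
\begin{equation}\label{centre}
v(c_j(a_{<j})-c'_j(a_{<j}))>\gamma_j,
\end{equation}
so $c_j'$ gives the same $\gamma_j$ and $\epsilon_j$.

Define a type $q(x)$ over $\Uu'$ by prescribing the type of each $x_j$ over $\Uu'\gen{x_{<j}}$. If $j$ is not valuational, it is $p_{X(x_{<j})}$. If $j$ is valuational, $\epsilon_jx_j$ realises $p_Z$, where $Z$ is the closed ball of radius $\gamma_j$ around $\epsilon_jc_j(x_{<j})$. In this case $x_j-c_j(x_{<j})$ has value $\gamma_j$ and sign $\epsilon_j$. By induction on $j$ and Lemma~\ref{ext}, the map $a_{\leq j}\mapsto x_{\leq j}$ is elementary over $\Uu$ and induces the identity on value groups. So the definition makes sense, and $q$ extends the type of $a$ over $\Uu\cup\gamma$.

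The type $q$ is definable over $M\cup\gamma$. Each of its steps falls under case (a) or (b) of Lemma~\ref{edge}; let $d$ be the number under (b). Then for every model $M'\supseteq M\gen a$ and $x\models q|M'$,
\begin{equation}\label{abh}
\dim(x/M')=\dim(\res(M'\gen x)/\res M')=d,\qquad\Gamma(M'\gen x)=\Gamma(M').
\end{equation}

Let $(a_i)_{i\in\Q}$ be a Morley sequence of $q$ over $\Uu\gen a$; from here on, subscripts refer to this sequence. We have $f(a_i)=e$. By \eqref{centre}, the balls used to define $q$ do not depend on the choice of the $c_j$. So the type of the sequence over $\Uu$ depends only on $X$. Consequently,
\begin{equation}\label{invariant}
\text{each $\sigma\in\Aut(\Uu/e)$ extends to an automorphism of $\Uu'$ fixing every $a_i$.}
\end{equation}

\emph{Claim.} The sequence satisfies the hypotheses of Proposition~\ref{kernel}.

\emph{Proof of Claim.} Put $M'=M\gen a$, which has finite dimension. By \eqref{abh}, $\Gamma(A_\Q)\subseteq\Gamma(M')$. As the sequence is indiscernible over $M'$, it is level. Next,
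$$\dim(a_0/A_I)+\dim(M'/A_{I\cup\{0\}})=\dim(M'/A_I)+\dim(a_0/M'A_I).$$
Since $I$ and $I\cup\{0\}$ are order-isomorphic, the two finite dimensions of $M'$ agree. So $\dim(a_0/A_I)=d$. The same computation with the residue fields of $A_I$, $A_{I\cup\{0\}}$, $\gen{M'A_I}$ and $\gen{M'A_{I\cup\{0\}}}$ gives $\dim(\res(A_I\gen{a_0})/\res A_I)=d$. This proves the claim.

So $e\in\dcl(c,L)$ with $c,L$ in the kernel. Elements of the kernel are determined by the powers of $q$, so are definable over $M\cup\gamma$. Thus $c$ is a tuple from $M$, by Fact~\ref{facts}(vi). By Lemma~\ref{apartment}, $L=gL_\delta$ with $g$ unitriangular over $M$, and $\delta$ is a tuple from $\Gamma(M\gen a)$.

As $p_X$ is definable, for each $\lambda\in\Lambda^m$ the cut of $\lambda\cdot\delta$ in $\Gamma(\Uu)$ is definable. So $\lambda\cdot\delta$ is either infinite over $\Gamma(\Uu)$ or has a standard part there. Let $\Sigma\subset\Gamma(\Uu)$ be the set of these standard parts. By Fact~\ref{facts}(iv), an automorphism of $\Uu$ fixing $\Sigma$ pointwise preserves the type of $\delta$ over $\Uu$.

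Let $Z$ be the set of upper unitriangular $g'$ over $\Uu$ with $g'L_\delta=L$. Then
$$Z=g\cdot\{h\text{ upper unitriangular}:\ v(h_{ij})\geq\delta_i-\delta_j\text{ for }i<j\}.$$
Each condition confines $h_{ij}$ to $0$, to $K$, or to an open or closed ball around $0$ defined in $\Uu$. So $Z$ is definable in the real closed valued field underlying $\Uu$. By Mellor's theorem \cite{Me}, it has a code $z$ in the geometric sorts.

By \eqref{invariant}, every automorphism of $\Uu$ fixing $e$ fixes $c$, $z$ and each element of $\Sigma$. Conversely, let $\sigma\in\Aut(\Uu)$ fix all of these. It extends to an automorphism of $\Uu'$ fixing $\delta$. Since $\sigma(g)\in Z$, we get $\sigma L=\sigma(g)L_\delta=L$, and hence $\sigma e=e$. So $e$ is interdefinable with $(c,z,\Sigma)$, and therefore with a finite part of it. \hfill$\Box$

\section{Powers, sine and generic functions -- proof of Theorem~\ref{yes}.}

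We must show that the three theories have weak canonical bases. Let $\kk$ be a monster model of $T^*$, viewed as a monster model of $T$. We use the method of Ax \cite{Ax}, comparing $\Omega$ with the module $\Omega^{\rm alg}_{\kk/B}$ of K\"ahler differentials, whose universal derivation we denote by $\delta$.

\begin{lemma}\label{basic}
Let $\mathcal R$ be the expansion of the real field by some restricted analytic functions and some power functions. Let $\partial$ be a field derivation of $\kk$ which kills the exponents. Suppose it obeys the chain rule for each of these functions and all their partial derivatives, on the unit cube and on $(0,\infty)$ respectively. Then $\partial$ is a $T$-derivation.
\end{lemma}

\begin{proof}
Form $N^*$ as in Section 3, with $k^*=\kk$. Let $H$ be the closure of the ring $\kk[t^\R]$. It is complete, and is an elementary extension of $\kk$ by Lemma~\ref{ambient}. Extend $\partial$ to $H$ coefficientwise. Taylor expansion shows that the same chain rules hold in $H$. The map $\sigma=\sum_nt^n\partial^n/n!$ is an automorphism of the ordered field $H$. For each basic function $\phi$, the series $\sigma(\phi(x))$ is the Taylor expansion of $\phi(\sigma x)$ at $x$, by Fa\`a di Bruno's formula. So $\sigma$ is an automorphism for the language of $\mathcal R$. Hence $\sigma(\phi(x))=\phi(\sigma x)$ for every $\emptyset$-definable $\phi$. If $x$ is from $\kk$ and $\phi$ is $C^1$ near $x$, the terms of first order in $t$ give the chain rule for $\phi$.
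\end{proof}

For a small submodel $B$, let $R_B\subseteq\Omega^{\rm alg}_{\kk/B}$ be the span of the forms which express these chain rules. By the lemma, $\Omega/\Omega(B)=\Omega^{\rm alg}_{\kk/B}/R_B$. Thus for $a\in\kk^l$, the number $\dim(a/B)$ is the codimension of
$$C_B=\{c\in\kk^l:c\cdot\delta a\in R_B\}.$$
For $B\subseteq D$ we have $a\dnf_BD$ if and only if $C_B=C_D$. Put $W_B=\{c\cdot\delta a:c\in C_B\}$. We also use the following standard fact.

\smallskip
\noindent$(*)$ If the Zariski locus of a tuple $y$ over $B$ is defined over $E\subseteq B$, then the $\delta y_i$ satisfy the same linear relations in $\Omega^{\rm alg}_{\kk/E}$ as in $\Omega^{\rm alg}_{\kk/B}$.

\medskip
\noindent\textbf{Proof of Theorem~\ref{yes}(c).}
For related uses of generic functions see \cite{Gr,JKLS}. Given $r$ and $s$, consider the map
$$j:(x^1,\dots,x^s)\mapsto\big(x^h,f^{(\beta)}(x^h)\big)_{h\leq s,\,|\beta|\leq r}$$
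on tuples of distinct points of $(-2,2)^n$. Call $f\in\mathbb B_n$ \emph{generic} if each such map is transverse to every smooth locally closed subvariety defined over $\Q$. Generic functions form a comeagre set, by the usual proof of multijet transversality. Indeed, transversality on a compact set of tuples, to a compact part of the variety, is an open condition. It is dense by Sard's theorem, since perturbing $f$ by polynomials of sufficiently high degree makes $j$ a submersion. Countably many such conditions suffice.

Let $f$ be generic. The chain rules are expressed by the forms
$$\rho_{x,\beta}=\delta f^{(\beta)}(x)-\sum_if^{(\beta+e_i)}(x)\,\delta x_i\qquad(x\in[-1,1]^n\subset\kk^n).$$
These are linearly independent in $\Omega^{\rm alg}_{\kk/\Q}$. For a relation among them would give a non-zero covector which annihilates the image of the differential of $j$ at a tuple $\bar x$ and is conormal to the locus of $j(\bar x)$ over $\Q$. This contradicts transversality, which transfers to $\kk$.

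The $\rho_{x,\beta}$ with $x\notin B^n$ form a basis of $R_B$. To see this, let $b$ be a finite tuple from $B$. The combinations of the $\rho_{x,\beta}$ which lie in the span of $\delta b$ in $\Omega^{\rm alg}_{\kk/\Q}$ form a finite-dimensional space. The points $x$ occurring in them form a finite set invariant over $b$, so lie in $B^n$.

Given $a$ and $B$, let $u$ list in lexicographic order the finitely many points $x$ occurring in elements of $W_B$. Append the derivatives of $f$ at these points, up to order one more than the largest $|\beta|$ which occurs. By invariance, $u$ lies in $B\gen a$. Let $E(B)$ be the submodel generated by the field of definition of the locus of $(a,u)$ over $B$. By $(*)$, $C_{E(B)}=C_B$, so $a\dnf_{E(B)}B$.

Suppose $B\subseteq D$ and $a\dnf_BD$. Then $W_D$ is the image of $W_B$, and $B\gen a\cap D=B$, so $D$ gives the same tuple $u$. By Lemma~\ref{alg}(i) it also gives the same locus. Hence $E(D)=E(B)\subseteq B$. So $E(D)$ is a weak canonical base of $a$ over $D$. \hfill$\Box$

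\medskip
\noindent\textbf{Proof of Theorem~\ref{yes}(a) and (b).}
We treat (b); for (a), omit everything involving angles. Let $\Theta$ be the $\Q$-vector space of finite elements of $\kk$, on which $e^{i\theta}\in\kk(i)$ is defined. Put $\Theta_B=\Theta/(\Theta\cap B)$ and $X_B=\kk^{>0}/B^{>0}$, and let
$$\mathcal V_B=(B\otimes_\Q\Theta_B)\oplus\ker(B\otimes_\Q X_B\to B\otimes_\Lambda X_B).$$
Send $\theta$ to $\rho(\theta)=\delta\theta+i\,\delta e^{i\theta}/e^{i\theta}$, and $x$ to $\delta x/x$. This defines a surjection $\kk\otimes_B\mathcal V_B\to R_B$.

\emph{Claim 1.} This map is an isomorphism.

\emph{Proof of Claim.} We follow \cite{Ax}. The forms coming from $\mathcal V_B$ are closed, and vanish on each $T$-derivation $\partial$ over $B$. So they are killed by the Lie derivative along $\partial$. Apply these Lie derivatives to a shortest linear relation with one coefficient equal to $1$. All coefficients are then killed by every such $\partial$, and so lie in $B$. By \cite[Proposition 4]{Ro}, a relation $\delta y+\sum b_j\delta w_j/w_j=0$, with $b_j\in B(i)$ not all zero, forces a non-trivial monomial in the $w_j$ to lie in $B(i)$. But if $xe^{i\theta}\in B(i)$ with $x>0$, then $x,\theta\in B$. Expressing our relation in $\Q$-bases of $\Theta_B$ and $X_B$, we see that it is trivial. This proves the claim.

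Given $a$, there are thus smallest finite-dimensional $\Q$-subspaces of $\Theta_B$ and $X_B$ on which $W_B$ is supported. Their preimages in $\kk$ are small and invariant over $B\cup a$, so lie in $B\gen a$. Lift bases of these \emph{supports} to tuples $\theta=(\theta_1,\dots,\theta_m)$ and $x=(x_1,\dots,x_r)$. Using a $\Lambda$-linear section, arrange that $x^\lambda=1$ for all $\lambda$ in $\Lambda_0=\{\lambda\in\Lambda^r:x^\lambda\in B\}$. Put $G=G_a^m\times SO_2^m\times G_m^r$, and consider its subgroup
$$\mathcal E=\{(\theta',e^{i\theta'},x'):\ \theta'\in\Theta^m,\ x'>0,\ (x')^\lambda=1\text{ for }\lambda\in\Lambda_0\}.$$
Let $u=(\theta,e^{i\theta},x)\in\mathcal E$. Let $V$ be the locus of $(a,u)$ over $B$, and let $S$ be its stabiliser in $G$, acting by translation on the second factor. We are free to multiply $u$ by an element of $\mathcal E(B)$.

\emph{Claim 2.} The identity component $S^0$ lies in $G_a^m\times1\times G_m^r$.

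\emph{Proof of Claim.} The group $S^0$ is the product of its unipotent, anisotropic and split parts. So if the claim fails, $S$ contains a non-trivial subtorus of $SO_2^m$, whose Lie algebra has a non-zero rational vector $q$. The corresponding vector field is tangent to $V$. It gives a derivation over $B$ which kills $a$, $\theta$ and $x$, and on which $\rho(\theta_j)$ has value $-q_j$. So the coefficients $c_j$ of the $\rho(\theta_j)$ in any element of $W_B$ satisfy $\sum c_jq_j=0$. This contradicts minimality of the support.

\emph{Claim 3.} If $V$ is defined over a submodel $E\subseteq B$, then $a\dnf_EB$.

\emph{Proof of Claim.} For $c\in C_B$ we have $c\cdot\delta a=\sum c'_j\rho(\theta_j)+c''\cdot\delta x/x$, with $c''$ in the $\kk$-span of $\Lambda_0$. By $(*)$ this identity holds over $E$. The right side lies in $R_E$, since $x^\lambda=1$ for $\lambda\in\Lambda_0$. So $C_E=C_B$.

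\smallskip
Now let $B,B'\subseteq D$ be submodels with $a\dnf_BD$ and $a\dnf_{B'}D$, and put $E=B\cap B'$. As $B\gen a\cap D=B$ and $W_D$ is the image of $W_B$, the supports over $B$ map isomorphically onto those over $D$, with the same $\Lambda$-linear relations. The same is true for $B'$. So we may choose the data $u',V'$ for $B'$ with $u'=\gamma u$, where $\gamma\in\mathcal E(D)$. By Lemma~\ref{alg}(i), $V$ and $V'$ are also the loci over $D$, so $V'=\gamma V$.

By Lemma~\ref{alg}(ii), there are $g\in G(B)$ and $g'\in G(B')$ such that $V_0=gV=g'V'$ is defined over $E$. Then $S$ is defined over $E$, and $g^{-1}g'\gamma\in S$. Multiplying $g'$ by an element of $S(E)$, we may assume $g^{-1}g'\gamma\in S^0$. Multiplying $u,u'$ by elements of $\mathcal E(B),\mathcal E(B')$, we may also assume that $g,g'$ have trivial components in $SO_2^m$. By Claim 2 so does $\gamma$. Its additive component therefore lies in $2\pi\mathbb Z^m\subset E^m$.

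Let $\mathcal E_0$ be the $\emptyset$-definable subgroup of $\mathcal E$ given by $\theta'=0$. The coset
$$g\,\mathcal E_0S^0(\kk)=g'\gamma\,\mathcal E_0S^0(\kk)$$
is definable over $B$ and over $B'$. So it is definable over $E$, and has a point $g_0\in G(E)$. Write $g=g_0\gamma_1s$ with $\gamma_1\in\mathcal E_0(B)$ and $s\in S^0(B)$. Then $\gamma_1V=g_0^{-1}V_0$ is defined over $E$. Claim 3, applied to $\gamma_1u$, gives $a\dnf_EB$, and hence $a\dnf_ED$. \hfill$\Box$

\end{document}
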